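\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\Ker}{\operatorname{Ker}\nolimits}
\newcommand{\gldim}{\operatorname{gldim}\nolimits}
\newcommand{\rrad}{\mathfrak{r}}
\renewcommand{\L}{\Lambda}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\cH}{{\mathcal H}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[lem]{Definition}
\newtheorem{example}[lem]{Example}
\newtheorem*{remark*}{Remark}

\begin{document}

\title[The Ext algebra of a $(D,A)$-stacked monomial algebra]
{The Ext algebra of a $(D,A)$-stacked monomial algebra and a short proof of Koszulity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Leader and Snashall that the Ext algebra of a $(D,A)$-stacked monomial algebra is Koszul after regrading, provided that $D\neq 2A$ when $A>1$. We show that the paths which index a basis of the Ext algebra can be recognised by looking for relations in prescribed positions. Cutting these paths into pieces of length $D$ then gives the grading, the presentation by quiver and relations, and a quadratic Gr\"obner basis all at once. The same argument covers $D$-Koszul monomial algebras.
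\end{abstract}

\maketitle

\section*{Introduction}

In this paper we give a new proof that the Ext algebra of a $(D,A)$-stacked monomial algebra can be regraded so as to become a Koszul algebra. These algebras were defined by Green and Snashall (\cite{GS}). They include the finite-dimensional monomial algebras which are Koszul, or $D$-Koszul in the sense of Berger (\cite{B}). The theorem, which assumes that $D\neq 2A$ when $A>1$, is due to Leader and Snashall (\cite[Theorem 5.8]{LS}).

Let $\L=K\cQ/I$ be a finite-dimensional algebra over a field $K$, with $I$ admissible and homogeneous for path length. We write $\rrad$ for the radical of $\L$, and $P^n$ for the $n$th term in a minimal graded projective resolution of the right module $\L_0=\L/\rrad$. Set $E^n=\Ext^n_\L(\L_0,\L_0)$, so that the Ext algebra is $E(\L)=\bigoplus_{n\geqslant 0}E^n$. A graded algebra is Koszul when the $n$th term in the minimal resolution of its degree zero part is generated in degree $n$, for every $n$.

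The proof in \cite{LS} has two parts. For $A=1$ it appeals to the regrading theorem of Green, Marcos, Mart\'inez-Villa and Zhang (\cite[Theorem 7.1]{GMMZ}). For $A>1$ it constructs the grading, shows by an analysis of overlap sequences that certain quadratic relations generate all the others, and then reduces the overlap differences of these relations to zero.

We work with a basis instead. The algebra $E(\L)$ has a basis of paths called chains, whose definition involves a minimality condition. For a stacked algebra all $n$-chains have the same length, and so minimality is automatic: a path of that length is a chain as soon as it has relations in certain positions, which repeat with period $D$. If we cut the path after every $D$ arrows, this becomes a condition on pairs of adjacent pieces. Thus $E(\L)$ has a Poincar\'e--Birkhoff--Witt basis in the sense of Priddy (\cite{P}), and it only remains to look at products of two generators. We quote two general results, both also used in \cite{LS}: the description of the Ext algebra of an arbitrary monomial algebra, and the fact that a quadratic Gr\"obner basis implies Koszulity. No earlier result on stacked or $D$-Koszul algebras is needed.

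The generators and relations that we obtain for $A>1$ are those of \cite{LS}, and our normal words occur in the proof of \cite[Proposition 5.5]{LS}. The overlaps of relations were studied in \cite[Section 3]{GS} for stacked algebras and in \cite[Theorem 10.2]{GMMZ} for $A=1$. Jawad, Snashall and Taillefer show in \cite[Section 2.1]{JST} that, for $A=1$, every subpath of length $D$ of a chain is a relation, and their appendix describes $E(\L)$ for a stacked monomial algebra inside an analogue of the Koszul dual. Our Lemma~\ref{windows} is close to these results; the contribution here is the direct route from it to Koszulity.

Section~\ref{sec:chains} contains the criterion for a path to be a chain, and Section~\ref{sec:normal} turns it into a basis of normal paths. In Section~\ref{sec:koszul} we find the Gr\"obner basis and deduce the main result, Theorem~\ref{main}. The last section is independent of this proof, and gives a brief treatment of the finite generation and characterisation theorems of \cite{LS}, where $\L$ need not be monomial.

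\bigskip

Paths are written from left to right, and a path $p$ has source $s(p)$, target $t(p)$ and length $\ell(p)$. We denote the Yoneda product by a dot and write it in the same order as paths. This is opposite to the order in \cite{LS}, which does not affect Koszulity (\cite[Proposition 2.2.1]{BGS}).

\section{$(D,A)$-stacked monomial algebras}\label{sec:chains}

In this section we recall the basis of chains and show how to recognise a chain when the algebra is stacked.

\begin{defin}\cite[Definition 1.1]{LS}
Fix $D\geqslant 2$ and $A\geqslant 1$, and set
$$\delta(0)=0,\quad \delta(1)=1,\quad \delta(2r)=rD,\quad \delta(2r+1)=rD+A\quad\mbox{for } r\geqslant 1.$$
The algebra $\L$ is \emph{$(D,A)$-stacked} if each non-zero $P^n$ is generated in degree $\delta(n)$.
\end{defin}

Suppose that $\L$ is monomial. By a \emph{relation} of $\L$ we mean a member of the minimal set of paths generating $I$. The $0$-chains are the vertices. For $n\geqslant 1$, an \emph{$n$-chain} is a path $u_1\cdots u_n$ in which $u_1$ is an arrow and, for $i\geqslant 2$,
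$$u_i\notin I,\qquad u_{i-1}u_i\in I,\qquad u_{i-1}u\notin I\ \mbox{ for every proper prefix $u$ of $u_i$.}$$
The factors $u_i$ are determined by the path, and each $u_{i-1}u_i$ ends with a relation. Let $\R^n$ be the set of $n$-chains; thus $\R^1$ is the set of arrows and $\R^2$ is the set of relations. These are the sets of maximal overlaps from \cite{GHZ} and, up to a shift in numbering, the chains of Anick (\cite{A}).

\begin{thm}[\cite{GHZ}, \cite{GZ}]\label{GZ}
Let $\L$ be a monomial algebra. Then $P^n=\bigoplus_{w\in\R^n}t(w)\L$, where the summand indexed by $w$ is generated in degree $\ell(w)$. Identify $\R^n$ with the dual basis of $E^n$. Then, for $p\in\R^m$ and $q\in\R^n$,
$$p\cdot q=\begin{cases} pq & \mbox{if $pq\in\R^{m+n}$,}\\ 0 & \mbox{otherwise.}\end{cases}$$
\end{thm}

Until the end of Section~\ref{sec:koszul}, $\L$ is a $(D,A)$-stacked monomial algebra. By Theorem~\ref{GZ}, this says that every $n$-chain has length $\delta(n)$. In particular the relations have length $D$. If there is a $3$-chain, then its last factor has length $A$ and is a proper suffix of a relation, so $A<D$. If there is none, then $\L$ is also $(D,1)$-stacked. So we may assume that $A<D$.

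\begin{defin}
A \emph{window} of a path $w$ is a subpath of length $D$ which is preceded in $w$ by $j$ arrows, where $j\equiv 0$ or $j\equiv A \pmod D$.
\end{defin}

The windows of a path of length $\delta(n)$ therefore end after $\delta(2),\delta(3),\dots,\delta(n)$ arrows.

\begin{lem}\label{windows}
\begin{enumerate}[(i)]
\item For $n\geqslant 1$, a path of length $\delta(n)$ is an $n$-chain if and only if all its windows are relations.
\item If there is a $4$-chain, then $D\geqslant 2A$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $w$ be an $m$-chain with last factor $u$, and let $v$ be a path with $\ell(v)<D$ such that $uv$ is a path in $I$. If $v'$ is the shortest prefix of $v$ with $uv'\in I$, then $wv'$ is an $(m+1)$-chain, and so has length $\delta(m+1)$. Hence
\begin{equation}\label{extend}
\ell(v)\geqslant\delta(m+1)-\delta(m),\quad\mbox{and if equality holds then } wv\in\R^{m+1}.
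\end{equation}

(i). In an $n$-chain, the prefix $u_1\cdots u_i$ has length $\delta(i)$ and ends with a relation for $2\leqslant i\leqslant n$, so all windows are relations. We prove the converse by induction, the case $n=1$ being trivial. Write the given path as $wv$ with $\ell(w)=\delta(n-1)$. Then $w$ is an $(n-1)$-chain; let $u$ be its last factor. We have $\ell(v)=\delta(n)-\delta(n-1)<D$ and $\ell(uv)=\delta(n)-\delta(n-2)\geqslant D$. So $uv$ contains the last window and lies in $I$, and \eqref{extend} gives $wv\in\R^n$.

(ii). Deleting the first $A$ arrows of a $4$-chain leaves a path $wv$, where $w\in\R^2$ is the second window and $\ell(v)=D-A$. The third window is a proper suffix of $wv$, so it lies in $uv$, where $u$ is the last factor of $w$. Now \eqref{extend} with $m=2$ gives $D-A\geqslant A$.
\end{proof}

\section{Regrading and normal paths}\label{sec:normal}

In this section we assume that $D>2$. The following decomposition of $E(\L)$ comes from \cite[Section 7]{GMMZ} when $A=1$ and from \cite[Definition 3.1]{LS} when $A>1$. We do not assume that it is compatible with the product; this will follow in Proposition~\ref{GB}.

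\begin{defin}\label{hat}
The \emph{hat-degree} decomposition $\hat{E}(\L)=\bigoplus_{k\geqslant 0}\hat{E}_k$ has $\hat{E}_0=E^0$ and, for $k\geqslant 2$,
$$\begin{array}{lll}
\hat{E}_1=E^1\oplus E^2, & \hat{E}_k=E^{2k-1}\oplus E^{2k} & \mbox{if $A=1$,}\\[2pt]
\hat{E}_1=E^1\oplus E^2\oplus E^3,\quad & \hat{E}_k=E^{2k}\oplus E^{2k+1}\quad & \mbox{if $A>1$.}
\end{array}$$
\end{defin}

The two lines agree when there are no $3$-chains, so nothing was lost in assuming that $A<D$.

Let $\Delta$ be the quiver with the same vertices as $\cQ$ and with an arrow from $s(x)$ to $t(x)$ for each chain $x$ in $\hat{E}_1$. We write paths in $\Delta$ as $[x_1|\cdots|x_k]$, and let $\pi\colon K\Delta\to E(\L)$ be the algebra homomorphism which fixes the vertices and sends $[x_1|\cdots|x_k]$ to $x_1\cdot x_2\cdot\,\cdots\,\cdot x_k$.

\begin{defin}
A path $[x_1|\cdots|x_k]$ in $\Delta$ is \emph{normal} if $x_i\in\R^2$ and $x_i\cdot x_{i+1}\neq 0$ for all $i<k$.
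\end{defin}

Thus vertices and arrows are normal, and a path is normal precisely when all its subpaths of length $2$ are normal.

\begin{prop}\label{basis}
For each $k\geqslant 0$, the map $\pi$ sends the normal paths of length $k$ bijectively onto the basis of chains of $\hat{E}_k$.
\end{prop}

\begin{proof}
For $k\leqslant 1$ this is the definition of $\Delta$, so let $k\geqslant 2$. The summands $E^n$ of $\hat{E}_k$ have $n=2(k-1)+m$, where $m\in\{1,2\}$ if $A=1$ and $m\in\{2,3\}$ if $A>1$. In each case $\delta(n)=(k-1)D+\delta(m)$. So a path $w$ of length $\delta(n)$ factors uniquely as
$$w=x_1\cdots x_k,\qquad \ell(x_1)=\cdots=\ell(x_{k-1})=D,\quad \ell(x_k)=\delta(m).$$
Each piece starts after a multiple of $D$ arrows, and every window lies within two adjacent pieces. Hence the windows of $w$ are exactly the windows of the paths $x_ix_{i+1}$, and they include the windows of each $x_i$. By Lemma~\ref{windows}(i) and Theorem~\ref{GZ}, it follows that $w\in\R^n$ if and only if $[x_1|\cdots|x_k]$ is a normal path in $\Delta$. When this holds, $x_1\cdots x_i\in\R^{2i}$ for all $i<k$, and so $\pi[x_1|\cdots|x_k]=w$.

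Every normal path of length $k$ arises in this way. Indeed, the only other possibility is that $A>1$ and $x_k\in\R^1$, but then $\ell(x_{k-1}x_k)=D+1\neq\delta(3)$, so that $x_{k-1}\cdot x_k=0$.
\end{proof}

\section{Koszulity of the Ext algebra}\label{sec:koszul}

We first recall the terminology of Gr\"obner bases. Order the vertices and the arrows of a finite quiver $\Gamma$, and compare paths first by length and then lexicographically from the left. The \emph{tip} of a non-zero element of $K\Gamma$ is the largest path occurring in it. A subset $\cH$ of an ideal $J$ is a \emph{Gr\"obner basis} if the tip of each non-zero element of $J$ has the tip of an element of $\cH$ as a subpath. It is \emph{reduced} if its elements are monic and no path occurring in one of them contains the tip of another.

\begin{thm}[{\cite[Theorem 3]{GH}}; see also {\cite[Theorem 5.3]{P}}]\label{GH}
If an ideal $J$ of $K\Gamma$ has a reduced Gr\"obner basis consisting of linear combinations of paths of length $2$, then $K\Gamma/J$ is a Koszul algebra.
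\end{thm}

To apply this, we need the images of the paths of length $2$ in $\Delta$ which are not normal.

\begin{lem}\label{two}
Let $D>2$ and $D\neq 2A$. Suppose that $[x|y]$ is not normal and that $x\cdot y\neq 0$. Then $x\notin\R^2$, and $x\cdot y=x'\cdot y'$ for a unique normal path $[x'|y']$.
\end{lem}

\begin{proof}
Let $x\in\R^m$ and $y\in\R^n$. Since $[x|y]$ is not normal, $m$ is $1$ or $3$. Since $xy\in\R^{m+n}$, we have $\delta(m)+\delta(n)=\delta(m+n)$. If $n$ is odd, this equation reads $D=2$, $D=A+1$ or $D=2A$, according as $m+n$ is $2$, $4$ or $6$. The first and last are excluded by hypothesis. In the middle case $A>1$, because $\hat{E}_1$ contains a $3$-chain; so $D<2A$, contrary to Lemma~\ref{windows}(ii).

Thus $n=2$. If $m=1$ the equation gives $A=1$, while $m=3$ occurs only when $A>1$. In either case $xy$ is a chain in $\hat{E}_2$, and Proposition~\ref{basis} applies.
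\end{proof}

With these hypotheses, let $\cH$ have one element for each path $[x|y]$ which is not normal, namely
$$[x|y]\quad\mbox{if $x\cdot y=0$},\qquad\qquad [x|y]-[x'|y']\quad\mbox{if $x\cdot y\neq 0$},$$
where $[x'|y']$ is given by Lemma~\ref{two}. Order the arrows of $\Delta$ so that those in $\R^2$ are the smallest. As $x'\in\R^2$ and $x\notin\R^2$ in the second case, the tip of each of these elements is $[x|y]$.

\begin{prop}\label{GB}
Let $D>2$ and $D\neq 2A$. Then $\cH$ is a reduced Gr\"obner basis of $\Ker\pi$, and $\pi$ induces an isomorphism $K\Delta/\langle\cH\rangle\cong\hat{E}(\L)$ which takes path length to hat-degree. In particular, $\hat{E}(\L)$ is a graded algebra.
\end{prop}

\begin{proof}
A path which is not normal contains the tip of an element of $\cH$, so it is congruent modulo $\langle\cH\rangle$ to zero or to a smaller path of the same length. Repeating this, we reach zero or a normal path. Hence the normal paths of length $k$ span the degree $k$ part of $K\Delta/\langle\cH\rangle$. Since $\cH\subseteq\Ker\pi$, Proposition~\ref{basis} gives the isomorphism.

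If an element of $\Ker\pi$ had a normal tip, then reducing its other terms would give a non-trivial linear combination of normal paths in $\Ker\pi$, contradicting Proposition~\ref{basis}. So $\cH$ is a Gr\"obner basis. It is reduced, since its elements are monic and quadratic, their tips are distinct, and their other terms are normal.
\end{proof}

We can now prove the theorem of Leader and Snashall.

\begin{thm}\label{main}
Let $\L$ be a $(D,A)$-stacked monomial algebra, where $D\geqslant 2$ and $A\geqslant 1$, and suppose that $A=1$ or $D\neq 2A$. Then $E(\L)$ is a Koszul algebra, for the hat-degree if $D>2$ and for the homological degree if $D=2$.
\end{thm}

\begin{proof}
If $D>2$ then $D\neq 2A$, and the result follows from Proposition~\ref{GB} and Theorem~\ref{GH}. If $D=2$, then our assumption $A<D$ gives $A=1$, so every subpath of length $2$ is a window. By Lemma~\ref{windows}(i) and Theorem~\ref{GZ}, $E(\L)$ is the quotient of $K\cQ$ by the paths of length $2$ which are not relations. These paths form a reduced Gr\"obner basis, so Theorem~\ref{GH} applies again.
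\end{proof}

\begin{remark*}
The condition $D\neq 2A$ was used in Lemma~\ref{two} only to show that the product of two $3$-chains is zero. This also holds if there are no $6$-chains. So the same proof shows that $\hat{E}(\L)$ is Koszul when $D=2A>2$ and $\gldim\L\leqslant 5$, which includes \cite[Example 5.9]{LS}. For $D=2A>2$ and $\gldim\L\geqslant 6$, see the negative result in \cite[Proposition 3.3]{LS}.
\end{remark*}

\begin{example}
Let $\cQ$ have arrows $\alpha\colon 1\to 2$ and $\beta\colon 2\to 1$, and let $I=\langle(\alpha\beta)^3\rangle$. For $r\geqslant 1$ we have $\R^{2r}=\{(\alpha\beta)^{3r}\}$ and $\R^{2r+1}=\{(\alpha\beta)^{3r+1}\}$, so $\L$ is $(6,2)$-stacked. The arrows of $\Delta$ are $\alpha$, $\beta$ and the loops $b=(\alpha\beta)^3$ and $c=(\alpha\beta)^4$. The normal paths of length at least $2$ are $[b|\cdots|b]$ and $[b|\cdots|b|c]$. The set $\cH$ consists of $[c|b]-[b|c]$ and all paths of length $2$ other than $[b|b]$, $[b|c]$ and $[c|b]$.
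\end{example}

\section{The non-monomial case}\label{sec:general}

We now allow $I$ to be any homogeneous admissible ideal, and give a combined form of \cite[Theorems 1.4 and 2.5]{LS}. The grading of $\L$ induces a second grading on Ext groups, which we call \emph{weight}. Weights add under the Yoneda product, and the weights occurring in $E^n$ are the degrees of the generators of $P^n$.

\begin{thm}\label{charac}
Suppose that $P^2$ and $P^3$ are generated in degrees $D$ and $D+A$ respectively. Then $\L$ is $(D,A)$-stacked if and only if $E(\L)$ is generated in degrees at most $3$ and $E^m\cdot E^n=0$ whenever $\delta(m)+\delta(n)\neq\delta(m+n)$.
\end{thm}

\begin{proof}
If $\L$ is stacked, the stated products vanish by comparing weights. For generation we prove the special case of \cite[Proposition 3.6]{GMMZ} that is needed. Let $n\geqslant 2$, let $M$ be the second syzygy of $\L_0$, and consider the exact sequence
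$$\Ext^n_\L(M/M\rrad,\L_0)\to\Ext^n_\L(M,\L_0)\to\Ext^n_\L(M\rrad,\L_0).$$
The middle term is $E^{n+2}$, which has weight $D+\delta(n)$. The last term has only greater weights, because the composition factors of $M\rrad$ lie in degrees greater than $D$. So the first map is onto. As $M/M\rrad$ is semisimple, this means that $E^{n+2}=E^2\cdot E^n$.

Conversely, $E^n$ has weight $\delta(n)$ for $n\leqslant 3$, and $E^n=\sum_{m=1}^3E^m\cdot E^{n-m}$ for $n\geqslant 4$. By induction and the vanishing condition, each non-zero summand has weight $\delta(m)+\delta(n-m)=\delta(n)$.
\end{proof}

For $D>2$ the vanishing condition is the list (i)--(iv) of \cite[Theorem 2.5]{LS}, and for $(D,A)=(2,1)$ it is empty. These are the cases treated in the proof given there.

Leader and Snashall also ask whether $\hat{E}(\L)$ is Koszul for every $(D,A)$-stacked algebra with $D>2$, $A>1$ and $D\neq 2A,\ A+1$. Our argument depends on the basis of chains, and does not answer this question for algebras which are not monomial.

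\begin{thebibliography}{99}

\bibitem{A} D.~J. Anick, \emph{On the homology of associative algebras}, Trans. Amer. Math. Soc. 296 (1986), 641--659.

\bibitem{BGS} A. Beilinson, V. Ginzburg and W. Soergel, \emph{Koszul duality patterns in representation theory}, J. Amer. Math. Soc. 9 (1996), 473--527.

\bibitem{B} R. Berger, \emph{Koszulity for nonquadratic algebras}, J. Algebra 239 (2001), 705--734.

\bibitem{GHZ} E.~L. Green, D. Happel and D. Zacharia, \emph{Projective resolutions over Artin algebras with zero relations}, Illinois J. Math. 29 (1985), 180--190.

\bibitem{GH} E.~L. Green and R.~Q. Huang, \emph{Projective resolutions of straightening closed algebras generated by minors}, Adv. Math. 110 (1995), 314--333.

\bibitem{GMMZ} E.~L. Green, E.~N. Marcos, R. Mart\'inez-Villa and P. Zhang, \emph{$D$-Koszul algebras}, J. Pure Appl. Algebra 193 (2004), 141--162.

\bibitem{GS} E.~L. Green and N. Snashall, \emph{The Hochschild cohomology ring modulo nilpotence of a stacked monomial algebra}, Colloq. Math. 105 (2006), 233--258.

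\bibitem{GZ} E.~L. Green and D. Zacharia, \emph{The cohomology ring of a monomial algebra}, Manuscripta Math. 85 (1994), 11--23.

\bibitem{JST} R. Jawad, N. Snashall and R. Taillefer, \emph{A combinatorial characterisation of $d$-Koszul and $(D,A)$-stacked monomial algebras that satisfy (Fg)}, Publ. Mat. 68 (2024), 559--591.

\bibitem{LS} J. Leader and N. Snashall, \emph{The Ext algebra and a new generalisation of $D$-Koszul algebras}, arXiv:1506.01854 (2015). Statement numbers refer to this version.

\bibitem{P} S.~B. Priddy, \emph{Koszul resolutions}, Trans. Amer. Math. Soc. 152 (1970), 39--60.

\end{thebibliography}

\end{document}
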